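\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\paragraph{#1}}{\hfill$\square$\par\medskip}

\title{Zigzags obstruct the formality of\\ Kummer covers of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a line arrangement containing a closed zigzag between two pencils has a Kummer cover which is not $1$-formal. We then prove that there is no other obstruction if the characteristic variety has only local components, and in that case we determine exactly which Kummer covers are formal. We apply this to arrangements without multinets and to graphic arrangements.
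\end{abstract}

\section{Introduction}
In 1971, Brieskorn \cite{Br} proved that the cohomology ring of the complement $U$ of a hyperplane arrangement is realised by an algebra of rational differential forms, so that $U$ is formal in the sense of Sullivan \cite{Sul}. In 1983, Hirzebruch \cite{Hir} constructed algebraic surfaces from line arrangements by compactifying the Kummer covers $U_N\to U$, which have group $H_1(U,\ZZ/N)$. Formality need not pass from $U$ to its abelian covers. The first example, due to Zuber \cite{Zub}, is the Milnor fibre of the Ceva arrangement of nine lines, and Suciu \cite{Su2} found further Milnor fibres of this kind.

Recently Suciu \cite{Su3} showed that all finite abelian covers of $U$ are formal if $U$ is strongly formal in the sense of Kohno and Pajitnov \cite{KP}. He proved strong formality for pencils, for generic arrangements and for the arrangements of chordal graphs without $K_4$. It fails for the complete quadrangle, because of a twisted Massey product of Narkawicz \cite{Nar} which involves characters of infinite order. In this paper we study the general problem behind these examples: for which line arrangements $\cA\subset\PP^2$ and which $N$ is $U_N$ formal? We solve it, by a list of forbidden subarrangements, whenever the first cohomology of $U_N$ is accounted for by $U$ and by the multiple points of $\cA$.

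We now describe the contents. Section \ref{sec!covers} collects what we need about Kummer covers, and introduces the \emph{zigzags}
\[\cZ_n\colon\ (x^n-1)(y^n-1)(y-x)(y-\zeta x)=0,\]
where $\zeta$ is a primitive $n$th root of unity, together with their doubles. Thus $\cZ_2$ is the complete quadrangle and $\cZ_3$ is the MacLane arrangement. In Section \ref{sec!obstruction} we use the fundamental group to prove:
\begin{thm}\label{thm!obstruction}
Let $N\ge3$, and suppose that $\cA$ contains one of the following:
\begin{enumerate}
\item[(a)] a complete quadrangle;
\item[(b)] a zigzag $\cZ_n$ with $n\ge3$ and $\gcd(n,N)>1$;
\item[(c)] a double zigzag.
\end{enumerate}
Then $U_N$ is not $1$-formal, and hence not formal.
\end{thm}
By \cite{Su3} it follows that an arrangement containing a zigzag never has strongly formal complement.

We say that $\cA$ is \emph{$N$-local} if every character $\chi$ of order dividing $N$ with $H^1(U,\chi)\ne0$ is ramified only along concurrent lines. Section \ref{sec!cup} is a calculation of the cup product on $U_N$, which leads to our main result:
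\begin{thm}\label{thm!formal}
Let $N\ge3$ and let $\cA$ be $N$-local. Then $U_N$ is formal if and only if $\cA$ contains none of \textup{(a), (b), (c)}. In that case every abelian cover of $U$ of exponent dividing $N$ has its cohomology ring realised by an algebra of closed regular differential forms.
\end{thm}
The last statement extends Brieskorn's theorem to these covers. Logarithmic forms no longer suffice, because Hirzebruch's surfaces are usually irregular.

Section \ref{sec!applications} deals with arrangements for which the hypothesis is available. Recall that the characteristic variety is the set of all rank one local systems on $U$ with $H^1\neq0$, and that its local components are those attached to the multiple points of $\cA$.
\begin{thm}\label{thm!classes}
\begin{enumerate}
\item[(1)] Suppose that the characteristic variety of $\cA$ has only local components. Then all finite abelian covers of $U$ are formal if and only if $\cA$ contains no zigzag.
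\item[(2)] Suppose that the only subarrangements of $\cA$ supporting a multinet are pencils. Then there is an integer $N_0\ge1$ such that the criterion of Theorem \ref{thm!formal} holds for all $N\ge3$ prime to $N_0$. If $\cA$ is real, then $U_N$ is formal for all such $N$.
\end{enumerate}
\end{thm}
In degree one we can also treat all graphs, chordal or not:
\begin{thm}\label{thm!graphs}
All finite abelian covers of the projective complement of a graphic arrangement are $1$-formal if and only if the graph does not contain $K_4$.
\end{thm}

We do not obtain a classification of all line arrangements. Indeed, the hypothesis of Theorem \ref{thm!formal} cannot simply be dropped: in Section \ref{sec!cubic} we construct an arrangement of $24$ lines without zigzags for which $U_3$ is not $1$-formal.

\section{Arrangements and their covers}\label{sec!covers}
\subsection{Kummer covers}
Cohomology has complex coefficients unless we say otherwise. Let $\cA$ be a nonempty finite set of lines in $\PP^2$ with complement $U$, and write $G=H_1(U,\ZZ/N)$. We write characters of $G$ additively. A character $\chi$ is given by weights $\chi_\ell\in\ZZ/N$ for $\ell\in\cA$, with $\sum\chi_\ell=0$, and we use the same letter for the corresponding local system. Then
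\[H^*(U_N)=\bigoplus_\chi H^*(U,\chi),\]
and the cup product adds characters. The support of $\chi$ is the set of lines of nonzero weight. We call $\chi\ne0$ \emph{local with centre $p$} if all lines of $\supp\chi$ pass through $p$. The centre is unique, since the support has at least two lines.

Projection from an intersection point $p$ of $\cA$ maps $U$ to the curve $T_p$, obtained from the pencil $\PP^1$ of lines through $p$ by removing those in $\cA$. Let $C_p^\circ\to T_p$ be the cover with group $H_1(T_p,\ZZ/N)$, and let $C_p$ be its smooth completion. The projection lifts to a $G$-equivariant map $f_p\colon U_N\to C_p^\circ$, and we define
\[H_p=f_p^*H^1(C_p^\circ),\qquad W_p=f_p^*H^1(C_p).\]

If $\Gamma$ is a smooth connected closed curve in a smooth surface $P$, and $\chi$ is a rank one local system on $P$, we have the Gysin sequence
\begin{equation}\label{eqn!gysin}
0\to H^1(P,\chi)\to H^1(P\smallsetminus\Gamma,\chi)\to H^0(\Gamma,\chi)\to H^2(P,\chi)\to H^2(P\smallsetminus\Gamma,\chi).
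\end{equation}
A local system which is nontrivial on $\Gamma$ stays nontrivial on every dense Zariski open subset. Hence removing finitely many smooth curves on which $\chi$ is nontrivial does not change $H^1$, and is injective on $H^2$.

\begin{lemma}\label{lem!local}
Let $\chi$ be local with centre $p$, and view $S=\supp\chi$ as a subset of the pencil $\PP^1$. Then $H^1(U,\chi)=H^1(T_p,\chi)$. The $\chi$-eigenspace of $W_p$ is $W_\chi=H^1(\PP^1\smallsetminus S,\chi)$, which has dimension $|S|-2$.
\end{lemma}
\begin{pf}
The complement of the lines of $\cA$ through $p$ is $T_p\times\CC$. The other lines are sections over $T_p$, so $\chi$ is nontrivial on them and \eqref{eqn!gysin} gives the first statement. The $\chi$-eigenspace of $H^1(C_p)$ is $H^1(\PP^1,j_*\chi)$, where $j$ is the inclusion of $T_p$. This equals $H^1(\PP^1\smallsetminus S,\chi)$, because $S$ is exactly the set of points with nontrivial local monodromy. The dimension is given by the Euler characteristic.
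\end{pf}
In particular, double points contribute nothing, and $W_\chi\ne0$ only if $\supp\chi$ has at least three lines.

\subsection{Zigzags}
Given two points $p\neq q$, we always use affine coordinates $x,y$ on the complement of the line $pq$, such that $x$ is constant on lines through $p$ and $y$ is constant on lines through $q$. A line missing both points is then the graph of an affine transformation.

\begin{dfn}\rm
Let $\zeta$ be a primitive $n$th root of unity, $n\ge2$. A \emph{zigzag} $\cZ_n$ is an arrangement projectively equivalent to the $2n+2$ lines
\[(x^n-1)(y^n-1)(y-x)(y-\zeta x)=0.\]
For $n\geq3$, we obtain a \emph{double zigzag} by adding the lines $(x^n-\lambda)(y^n-\lambda)=0$ for some $\lambda\ne0,1$.
\end{dfn}
The lines through $p$ and $q$ form a closed $2n$-gon whose vertices lie alternately on the two remaining lines. The arrangement $\cZ_2$ is a complete quadrangle, that is, it consists of the six lines joining four points of which no three are collinear.

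\section{Fundamental groups and the obstruction}\label{sec!obstruction}
\subsection{A cubic relation}
The holonomy Lie algebra of a variety $M$ is the quotient of the free Lie algebra on $H_1(M,\CC)$ by the image of $H_2(M,\CC)\to\bigwedge^2H_1(M,\CC)$. If $M$ is $1$-formal, then the Malcev Lie algebra of $\pi_1(M)$ is isomorphic to the completed holonomy Lie algebra, by a filtered isomorphism inducing the identity on $H_1$. Formal spaces are $1$-formal; see \cite{Sul}, \cite{DPS}.

The usual test for $1$-formality is the tangent cone theorem of \cite{DPS}, which requires two classes with product zero. The relations that we meet have higher rank, so we use instead the cubic relation which says that a meridian commutes with the loops along its divisor. Relations of this type appear in Bezrukavnikov's work \cite{Bez} on configuration spaces of curves.

\begin{prop}\label{prop!cubic}
Let $M$ be a smooth quasiprojective surface, $C$ and $C'$ smooth projective curves, and $h=(f,g)\colon M\to C\times C'$ a dominant morphism such that $f$ is not surjective. If $M$ is $1$-formal, then
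\[h^*\colon H^1(C)\otimes H^1(C')\to H^2(M)\]
is injective.
\end{prop}
\begin{pf}
Suppose $\kappa\ne0$ is in the kernel, and view it as a linear form on $V\otimes V'$, where $V=H_1(C,\CC)$ and $V'=H_1(C',\CC)$. Note that $\dim V\ge2$. Let $\fl=\fl_1\oplus\fl_2\oplus\fl_3$ be the quotient of the free Lie algebra on $V\oplus V'$ by the brackets of length at least $4$, the brackets with at least two entries in $V'$, and the ideal generated by $\ker\kappa\subset[V,V']$. The part of the free Lie algebra which is linear in $V'$ is the free module on $V'$ over the tensor algebra of $V$. Therefore
\[\fl_2=L_2(V)\oplus\CC z,\qquad\fl_3=L_3(V)\oplus[V,z],\]
where $L(V)$ is the free Lie algebra on $V$, $[a,b]=\kappa(a,b)z$ for $a\in V$, $b\in V'$, and $a\mapsto[a,z]$ is injective.

Let $\Phi_1=(f_*,g_*)\colon H_1(M,\CC)\to\fl_1$. The induced map $H_2(M,\CC)\to\fl_2$ is dual to the cup product on $\bigwedge^2H^1(C)\oplus\CC\kappa$. This is zero, since $f$ factors through an affine curve and $h^*\kappa=0$. Thus $\Phi_1$ extends to the holonomy Lie algebra, and $1$-formality gives a homomorphism
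\[\Phi\colon\pi_1(M)\to\exp\fl,\qquad\log\Phi=\Phi_1+\Phi_2+\Phi_3.\]
On the elements of $\pi_1(M)$ killed by $\Phi_1$, the map $\Phi_2$ is additive and invariant under conjugation.

Choose a smooth projective compactification $X$ of $M$ with simple normal crossing boundary, to which $h$ extends. A meridian $m_Z$ of a boundary component $Z$ is killed by $\Phi_1$, and we write
\[\Phi_2(m_Z)=w_Z+c_Zz,\qquad w_Z\in L_2(V),\ c_Z\in\CC.\]
We claim that $c_Z=0$ if $f$ is not constant on $Z$. Indeed, $m_Z$ commutes with every loop $\gamma$ in the normal circle bundle over the open part of $Z$. If $\Phi_1(\gamma)=a+b$ with $a\in V$, $b\in V'$, this gives
\[0=[a+b,w_Z+c_Zz]=[a,w_Z]+\bigl([b,w_Z]+c_Z[a,z]\bigr)\]
in $L_3(V)\oplus[V,z]$. The elements $a$ obtained in this way span $V$. Hence $w_Z$ is central in $L(V)$, so $w_Z=0$, and then $c_Z=0$.

Now represent a class $\xi\in H_2(X,\ZZ)$ by a map from a closed connected oriented surface, transverse to the boundary. We obtain a relation in $\pi_1(M)$ which expresses the product of the commutators of standard generators $\gamma_i,\delta_i$ as a product of conjugates of the $m_Z^{\pm1}$, one for each intersection point. The coefficient of $z$ in $\sum[\Phi_1(\gamma_i),\Phi_1(\delta_i)]$ is the value of $h^*\kappa$ on $\xi$. So applying $\Phi_2$ to these relations shows that
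\[h^*\kappa=\pm\sum c_Z[Z]\quad\text{in }H^2(X).\]
Finally choose $\kappa'\in H^1(C)\otimes H^1(C')$ with $\kappa\cdot\kappa'\ne0$. Then $h^*\kappa\cdot h^*\kappa'\ne0$ because $h$ is dominant. But $h^*\kappa'$ vanishes on every curve contracted by $f$, and so on every $Z$ with $c_Z\ne0$. This is a contradiction.
\end{pf}

\subsection{Zigzags give vanishing cup products}\label{sec!vanishing}
Let $\tau\neq\id$ be an automorphism with a fixed point of a curve $C$ of positive genus, and write $\Gamma_\tau\subset C\times C$ for its graph. Then $\tau$ acts nontrivially on $H^1(C)$, so
\[\kappa=[\Gamma_{\id}]-[\Gamma_\tau]\]
is a nonzero element of $H^1(C)\otimes H^1(C)$.

\begin{pf}[Proof of Theorem \ref{thm!obstruction}]
In each case we find $C$, $\tau$ and a morphism $h=(f,g)\colon U_N\to C\times C$ as in Proposition \ref{prop!cubic}, such that $h^*\Gamma_{\id}=h^*\Gamma_\tau$ as divisors. Recall that every unit on $U$ has an $N$th root on $U_N$.

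In case (a), take $p,q$ to be two vertices of the quadrangle. Then we may assume that $\cA$ contains $xy(x-1)(y-1)(y-x)=0$ and the line at infinity. Let $C$ be the Fermat curve $u^N+v^N=1$, let $\tau$ multiply $u$ by a primitive $N$th root of unity, and define
\[f=\bigl(x^{1/N},(1-x)^{1/N}\bigr),\qquad g=\bigl(y^{1/N},(1-y)^{1/N}\bigr).\]
Both graphs lie over $y=x$, so neither meets the image of $h$.

In cases (b) and (c), let $C$ be the smooth projective model of $w^d=R(x)$, where respectively
\[d=\gcd(n,N),\quad R(x)=\frac{x^n-1}{x^n}\qquad\text{and}\qquad d=N,\quad R(x)=\frac{x^n-1}{x^n-\lambda}.\]
The cover $C\to\PP^1$ is totally ramified over at least three points, so $C$ has positive genus. It is unramified over $\infty$, and $\tau(x,w)=(\zeta x,w)$ fixes every point over $\infty$. The functions $R(x)$ and $R(y)$ are units on $U$ up to $d$th powers; in case (b) this is because $d$ divides $n$. Therefore the morphisms $x,y\colon U\to\PP^1$ lift to morphisms $f,g\colon U_N\to C$, and $f$ misses the point over $x=1$.

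Since $y=x$ and $y=\zeta x$ belong to $\cA$, the preimages of both graphs lie over the line at infinity. A point of $U_N$ over that line lies on either preimage exactly when $f$ and $g$ agree there. Near such a point, the two divisors have equations
\[\frac1x-\frac1y=0\qquad\text{and}\qquad\frac1x-\frac\zeta y=0.\]
The ratio $(y-x)/(y-\zeta x)$ is a unit on $U$, so the divisors are equal.
\end{pf}

\section{The cup product}\label{sec!cup}
Throughout this section $\cA$ is $N$-local and contains none of (a), (b), (c). We determine the kernel $K$ of the cup product $\bigwedge^2H\to H^2(U_N)$, where $H=H^1(U_N)$, and deduce Theorem \ref{thm!formal}.

\subsection{An algebra of regular forms}
Let $Y$ be the blow up of $\PP^2$ in the points of $\cA$ of multiplicity at least $3$, with exceptional curves $E_p$. Let $X$ be a smooth $G$-equivariant compactification of $U_N$ which maps to $Y$ and has simple normal crossing boundary $D$. For each such point $p$, the map $f_p$ extends to a morphism $X\to C_p$.

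We use the following facts from \cite{Del}. The cup product is a morphism of mixed Hodge structures. Logarithmic forms on $(X,D)$ are closed and inject into $H^*(U_N)$, and the logarithmic $1$-forms make up $F=F^1H$. The weight one part $W$ of $H$ is $H^1(X)$, and $H/W$ has type $(1,1)$.

By $N$-locality and Lemma \ref{lem!local},
\begin{equation}\label{eqn!decomp}
H=H^1(U)\oplus\bigoplus_p\bigoplus_{\chi\ne0}(H_p)_\chi,\qquad W=\bigoplus_pW_p,
\end{equation}
where the second equality holds because $H^1(U)$ has type $(1,1)$. Clearly $\bigwedge^2H_p\subset K$, as $C_p^\circ$ is an affine curve.

\begin{prop}\label{prop!kernel}
We have $K=\bigl(K\cap\bigwedge^2F\bigr)+\sum_p\bigwedge^2H_p$.
\end{prop}

\begin{pf}[Proof of Theorem \ref{thm!formal}]
By Theorem \ref{thm!obstruction}, it only remains to construct the algebra of forms. We use Grothendieck's theorem \cite{Gro} that the cohomology of a smooth affine variety is computed by its regular forms. For each $p$, choose a $G$-invariant space $B_p$ of regular $1$-forms on $C_p^\circ$ which maps isomorphically to $H^1(C_p^\circ)/F^1$, and let
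\[A^1=H^0(X,\Omega^1_X(\log D))\oplus\bigoplus_pf_p^*B_p.\]
These forms are closed, and $A^1\to H$ is an isomorphism by \eqref{eqn!decomp}.

Under this identification, the wedge product of forms vanishes identically on $K$. Indeed, the classes in $H_p$ are represented by holomorphic forms pulled back from a curve, so their products are zero. An element of $K\cap\bigwedge^2F$ gives an exact logarithmic $2$-form, which is also zero. By Proposition \ref{prop!kernel} this covers all of $K$.

It follows that the space of forms $A^1\wedge A^1$ injects into $H^2(U_N)$. Enlarge it to a $G$-invariant space $A^2$ of regular $2$-forms mapping isomorphically to $H^2(U_N)$. Since $U_N$ is an affine surface, $A=\CC\oplus A^1\oplus A^2$ is an algebra of closed forms which maps isomorphically to $H^*(U_N)$. Taking invariants under subgroups of $G$ gives the same statement for the intermediate covers. Thus all these covers are formal over $\CC$, and so also over $\QQ$ by \cite{Sul}.
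\end{pf}

The proof of Proposition \ref{prop!kernel} occupies the rest of this section. The weight $\le3$ part of $\bigwedge^2H$ is $W\wedge H$, the quotient has type $(2,2)$, and $F^2\bigwedge^2H=\bigwedge^2F$. Since $K$ is a mixed Hodge substructure, it is the sum of its intersections with $\bigwedge^2F$ and $W\wedge H$. So we fix an eigenvector $\kappa\in K\cap(W\wedge H)$, with character $\rho$, and show that it lies in $\sum\bigwedge^2H_p$.

\subsection{The residue method}
Choose a $G$-invariant complement $I$ to $W$ in $H$. Let $\alpha_i$ be a basis of $W$ consisting of eigenvectors, where $\alpha_i$ has character $\chi_i$ with centre $p_i$. Then
\[\kappa=\kappa_0+\sum_i\alpha_i\wedge\beta_i,\]
where $\kappa_0\in\bigwedge^2W$, and $\beta_i\in I$ has character $\psi_i=\rho-\chi_i$. If $\beta_i\ne0$, then either $\psi_i=0$ and $\beta_i\in H^1(U)$, or $\psi_i$ is local with some centre $r_i$ and $\beta_i\in H_{r_i}$.

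\begin{lemma}\label{lem!residue}
We have $\beta_i\in H_{p_i}$ for all $i$.
\end{lemma}
\begin{pf}
Let $Z$ be a component of $D$. The classes $\alpha_i$ extend to $X$, and $H^1(Z)$ injects into the cohomology of any dense Zariski open subset of $Z$. So taking the residue of the cup product along $Z$ gives
\begin{equation}\label{eqn!residue}
\sum_i\Res_Z(\beta_i)\,\alpha_i|_Z=0\quad\text{in }H^1(Z).
\end{equation}
The restriction of $W_p$ to $Z$ is zero if $f_p$ contracts $Z$, and is injective otherwise.

If $Z$ dominates $E_p$, then it is contracted by $f_q$ for all $q\ne p$, but not by $f_p$. Hence $\Res_Z\beta_i=0$ whenever $p_i=p$.

Next let $Z$ dominate a line $\ell\in\cA$. The nonzero terms of \eqref{eqn!residue} are indexed by
\[J=\{i: p_i\notin\ell,\ \Res_Z\beta_i\ne0\}.\]
If $i\in J$ and $\psi_i\ne0$, then $r_i\in\ell$, since $f_{r_i}$ must map $Z$ to a puncture of $C_{r_i}^\circ$. Suppose that $i,j\in J$ and $p_i\ne p_j$. As $\chi_i-\chi_j=\psi_j-\psi_i$, every line of $\supp\chi_i$ other than $p_ip_j$ belongs to $\supp\psi_i$ or to $\supp\psi_j$. But $\supp\chi_i$ has at least three lines. So $\psi_i$ and $\psi_j$ are both nonzero, and $p_ip_j$, $p_ir_i$, $p_ir_j$ are three distinct lines of $\cA$. The same is true at $p_j$. Together with $\ell=r_ir_j$ these lines form a complete quadrangle, which is excluded. Therefore all $i\in J$ have the same centre $p_i$, and then \eqref{eqn!residue} forces $J$ to be empty.

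We have shown that $\beta_i$ has no residue along any curve dominating $E_{p_i}$ or a line of $\cA$ which misses $p_i$. If $\psi_i=0$, this says that $\beta_i$ is pulled back from $T_{p_i}$. If $r_i=p_i$ there is nothing to prove. In the remaining case $\beta_i=f_r^*\beta$ with $r\ne p_i$. Every puncture of $C_r^\circ$ is the image of one of the above curves: we use $E_{p_i}$ for the punctures over the line $rp_i$, and the line itself for the others. Thus $\beta$ has no residues, and $\beta_i\in W\cap I=0$.
\end{pf}

\subsection{Reduction to two pencils}
By Lemma \ref{lem!residue}, after subtracting an element of $\sum\bigwedge^2H_p$ we may assume that $\kappa$ lies in the sum of the spaces $W_\chi\otimes W_\psi$. Here $\rho=\chi+\psi$, and $\chi,\psi$ are local characters with distinct centres, each supported on at least three lines.

\begin{lemma}\label{lem!unique}
Up to order, $\rho$ has at most one such decomposition.
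\end{lemma}
\begin{pf}
Suppose $\chi+\psi=\chi'+\psi'$, with centres $p,q,p',q'$. Assume that $q\notin\{p',q'\}$. Every line of $\supp\psi$ lies in one of the other three supports, and so passes through $p$, $p'$ or $q'$. Hence these three points are distinct, and they are joined to $q$ by three distinct lines of $\cA$. Now the same argument applies at each of the four points, and we find a complete quadrangle. So we may assume that $p=p'$ and $q=q'$. Then $\chi-\chi'=\psi'-\psi$ is supported on at most the single line $pq$, and is therefore zero.
\end{pf}

\subsection{The case of two pencils}
The next lemma shows that $\kappa=0$, which completes the proof of Proposition \ref{prop!kernel}. It is the only place where (b) and (c) are used.

\begin{lemma}
For $\chi,\psi$ as above, the cup product $W_\chi\otimes W_\psi\to H^2(U,\rho)$ is injective.
\end{lemma}
\begin{pf}
We use coordinates $x,y$ adapted to the centres $p,q$. Let $S,S'\subset\PP^1$ be the two supports, and let $Q=(\PP^1\smallsetminus S)\times(\PP^1\smallsetminus S')$. Then $\rho$ extends to $Q$, and $W_\chi\otimes W_\psi=H^2(Q,\rho)$ by Lemma \ref{lem!local} and the K\"unneth formula. Note that $\rho$ is nontrivial on all fibres of both projections of $Q$. We call a line $y=\sigma(x)$ of $\cA$ \emph{special} if $\rho$ is trivial on it. This means that $\sigma(S)=S'$ and $\psi_{\sigma(s)}=-\chi_s$ for all $s\in S$.

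First suppose that the line $pq$ belongs to $\cA$. Then $U$ is obtained from $Q$ by removing fibres and graphs. There is no special line: otherwise, for two finite points $s_1,s_2\in S$, the points $p$, $q$, $(s_1,\sigma(s_1))$, $(s_2,\sigma(s_2))$ would be the vertices of a complete quadrangle in $\cA$. So the lemma follows from \eqref{eqn!gysin}.

Now suppose that $pq$ is not in $\cA$. We claim that there is at most one special line. If there are two, we may assume that they are $y=x$ and $y=\tau(x)$. Then $S'=S$, and $\tau\ne\id$ is an affine transformation preserving $S$ and its weights. Thus $\tau$ has finite order $n\geq2$. Changing both coordinates in the same way, we may assume that $\tau(x)=\zeta x$ and that $S$ contains the $n$th roots of unity. Hence $\cA$ contains $\cZ_n$, and $n\ge3$ since (a) is excluded. There are three possibilities.
\begin{itemize}
\item If $0\in S$, then $p$, $(0,0)$, $(\zeta,\zeta)$, $(1,\zeta)$ are the vertices of a complete quadrangle in $\cA$.
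\item If $S$ contains a second free orbit of $\tau$, then $\cA$ contains a double zigzag.
\item Otherwise $S$ is a single orbit, with constant weight $a\ne0$. Then $na=0$ in $\ZZ/N$, so $\gcd(n,N)>1$.
\end{itemize}
All three are excluded, which proves the claim.

Let $P\to Q$ be the blow up of $(\infty,\infty)$. Its exceptional curve $e$ corresponds to the line $pq$, and $U$ is obtained from $P$ by removing strict transforms of fibres and graphs. We remove the special line first, if there is one. Then by \eqref{eqn!gysin}, the kernel of $H^2(P,\rho)\to H^2(U,\rho)$ is either zero or spanned by the Gysin class of the special line. That line meets $e$ transversely in one point, so its class restricts to a generator of $H^2(e,\rho)=\CC$. On the other hand, $H^2(Q,\rho)$ injects into $H^2(P,\rho)$ and restricts to zero on $e$. So it meets the kernel trivially.
\end{pf}

\section{Multinets and graphs}\label{sec!applications}
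\subsection{Arrangements without multinets}
\begin{pf}[Proof of Theorem \ref{thm!classes}]
In part (1), $\cA$ is $N$-local for every $N$. If it contains no zigzag, then Theorem \ref{thm!formal} applies to all finite abelian covers. If it contains $\cZ_n$, then $U_{3n}$ is not formal by Theorem \ref{thm!obstruction}.

For part (2), recall that the characteristic variety is a finite union of torsion translates of subtori of $\Hom(\pi_1(U),\CC^*)$, by \cite{Ara}, \cite{BW}. The tangent spaces of the components through the identity are the components of the resonance variety \cite{DPS}, and these come from multinets on subarrangements \cite{FY}. So under our hypothesis all components through the identity are local. Any other component is a coset $\theta T$, where $\theta$ has finite order $d>1$ modulo the subtorus $T$, and it contains no point of order prime to $d$. Let $N_0$ be the product of these numbers $d$. Then $\cA$ is $N$-local for all $N$ prime to $N_0$.

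The complete quadrangle supports a multinet, so it does not occur in $\cA$. If $\cA$ is real, then the number $\zeta$ attached to a zigzag in $\cA$ is real, being the ratio of two slopes in real adapted coordinates. This excludes (b) and (c).
\end{pf}

\begin{rmk}\rm
The characteristic variety of the MacLane arrangement $\cZ_3$ has only local components \cite{Su1}. Thus for $N\ge3$, its Kummer cover $U_N$ is formal exactly when $N$ is not divisible by $3$.
\end{rmk}

\subsection{Graphic arrangements}
The arrangement of a simple graph consists of the hyperplanes $z_i=z_j$, one for each edge $ij$. Let $\Pi$ be the fundamental group of its affine complement. For each clique $t$, forgetting the other edges gives a surjection of $\Pi$ onto a pure braid group $\Pi_t$. We use the following theorem of Cohen and Falk \cite{CF}: if the graph does not contain $K_4$, then $\Pi\to\prod\Pi_t$ is injective, where $t$ runs over the maximal cliques.

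\begin{pf}[Proof of Theorem \ref{thm!graphs}]
We may assume that the rank is at least $3$, since otherwise the projective complement has free fundamental group. A general real plane section is a line arrangement $\cA$ whose complement $U$ has the same fundamental group, and $1$-formality depends only on that group. The multiple points of $\cA$ correspond to the triangles of the graph, so $\cA$ contains a complete quadrangle exactly when the graph contains $K_4$. Since $\cA$ is real, it contains no other zigzag. By Theorems \ref{thm!obstruction} and \ref{thm!formal}, it suffices to show that $\cA$ is $N$-local for all $N$ when there is no $K_4$.

Consider the local fundamental group at a general point of the flat of a triangle $t$. It maps onto $\Pi_t$, and it has cyclic image in every other factor, because another maximal clique shares at most one edge with $t$. By the theorem of Cohen and Falk, the commutator subgroup is therefore $\Pi'=\prod\Pi_t'$. For a nontrivial character $\chi$, the Hochschild--Serre sequence gives
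\[H^1(\Pi,\chi)=\Hom_\Pi(\Pi'/\Pi'',\chi)=\bigoplus_t\Hom_\Pi(\Pi_t'/\Pi_t'',\chi).\]
Now $\pi_1(U)$ is a quotient of $\Pi$, so $H^1(U,\chi)$ injects into this space. If it is nonzero, then $\chi$ factors through $\Pi_t$ for some triangle $t$, and so $\chi$ is local.
\end{pf}

\section{An example on a cubic curve}\label{sec!cubic}
Let $E$ be an elliptic curve, and identify $\PP^2$ with the linear system of effective divisors of degree $3$ on $E$ with sum zero. For $a\in E$, the divisors containing $a$ form a line $\ell_a$. Three distinct lines $\ell_a,\ell_b,\ell_c$ are concurrent if and only if $a+b+c=0$, and no four are concurrent. Let $\varphi\colon E\to E'$ be an isogeny of degree $3$, and define
\[\cA'=\{\ell_{a'}:a'\in E'[3]\smallsetminus0\},\qquad\cA=\{\ell_a:\varphi(a)\in E'[3]\smallsetminus0\}.\]

\begin{prop}
The arrangement $\cA$ of $24$ lines contains no zigzag, but $U_3$ is not $1$-formal.
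\end{prop}
\begin{pf}
First we note that $\cA'$ is a zigzag $\cZ_3$. Indeed, write $E'[3]=(\ZZ/3)^2$. The lines indexed by $(i,1)$ and by $(i,2)$ form two pencils. The lines indexed by $(\pm1,0)$ match these pencils in two ways, which differ by a $3$-cycle.

The isogeny induces a finite morphism $\PP^2\to\PP^2$ under which $\cA$ is the preimage of $\cA'$, and this lifts to a dominant morphism $U_3\to U'_3$ of Kummer covers. Composing with the map $h$ of Section \ref{sec!vanishing}, we see from Proposition \ref{prop!cubic} that $U_3$ is not $1$-formal.

Since $\cA$ has only double and triple points, the only zigzags to consider are $\cZ_2$ and $\cZ_3$. The indices of two opposite sides of a complete quadrangle would differ by a point of order $2$. This is impossible, because all indices lie in a group of order $27$. A copy of $\cZ_3$ would be given by eight distinct points $a,b,u_i,v_i$, where $i\in\ZZ/3$, such that
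\[\sum u_i=\sum v_i=0,\qquad u_i+v_i+a=0,\qquad u_i+v_{i+1}+b=0.\]
Summing over $i$ gives $3a=3b=0$. Moreover $v_{i+1}-v_i=a-b$, so $3v_i=0$, and then $3u_i=0$. But only six lines of $\cA$ are indexed by points of $E[3]$.
\end{pf}

Thus a zigzag may be hidden in pencils of curves of higher degree, and a classification of all line arrangements would have to take these into account.

\end{document}
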